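\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\ev}{ev}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\PP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
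\def\cY{\mathcal{Y}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Hurwitz-Brill-Noether theory via $K3$ surfaces and kernel bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas, Feyzbakhsh and Rojas that a general curve on a degree $k$ elliptic $K3$ surface is Hurwitz-Brill-Noether general. Stability conditions and wall-crossing are replaced by the computation of one extension group, attached to the kernel of the evaluation map along the elliptic fibres. The same argument shows that all splitting loci of such a curve are smooth of the expected dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a general curve $C$ of genus $g$ and $d\leq g-1$, the Brill-Noether theorem \cite{GH80} says that
\[
W^r_d(C):=\bigl\{L\in \Pic^d(C): h^0(C,L)\geq r+1\bigr\}
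\]
has dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$. Lazarsfeld \cite{Laz86} proved this without degenerations. He placed $C$ on a $K3$ surface $X$ of Picard number one and studied the kernel of the evaluation map $H^0(L)\otimes\cO_X\to L$.

If $C$ is instead a general degree $k$ cover of $\PP^1$, then Pflueger \cite{Pfl17} and Jensen-Ranganathan \cite{JR21} showed that the dimension of $W^r_d(C)$ is
\[
\rho_k(g,r,d):=\max_{\ell=0,\ldots,r}\bigl\{\rho(g,r-\ell,d)-\ell k\bigr\}.
\]
H.~Larson \cite{Lar21} and Cook-Powell-Jensen \cite{CPJ22} explained this formula by sorting line bundles according to their direct image on $\PP^1$, see also \cite{LLV25}. These works use degenerations or tropical curves.

The analogue of Lazarsfeld's theorem is due to Farkas, Feyzbakhsh and Rojas \cite{FFR25}. We work over $\bC$ and fix $g\geq 3$ and $k\geq 2$. Throughout, $X$ is a \emph{degree $k$ elliptic $K3$ surface} in their sense. This means that
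\[
\Pic(X)=\bZ\cdot H\oplus\bZ\cdot E,\qquad H^2=2g-2,\qquad H\cdot E=k,\qquad E^2=0,
\]
where $H$ is ample and base point free, and $|E|$ defines an elliptic fibration $\pi\colon X\to\PP^1$. Our purpose is to give a simple proof of their main result, \cite[Theorem 1.4]{FFR25}.

\begin{Thm}\label{thm:main}
Let $d\leq g-1$ and $r\geq 0$.
\begin{enumerate}
\item A general curve $C\in|H|$ satisfies $\dim W^r_d(C)=\rho_k(g,r,d)$.
\item When $\rho_k(g,r,d)<0$, the locus $W^r_d(C)$ is empty for all integral curves $C\in|H|$.
\end{enumerate}
\end{Thm}

A negative dimension means that the locus is empty. In (b) we allow $W^r_d(C)$ to contain all torsion-free sheaves $L$ of rank one with $\chi(L)=d-g+1$ and $h^0(L)\geq r+1$.

\subsection{Splitting loci}
For a vector bundle $\cE$ on $\PP^1$, let $\cE^{\geq0}$ be the sum of its summands of non-negative degree, and set $u(\cE):=\dim\Ext^1(\cE,\cE)$. The bundle is \emph{balanced} if $u(\cE)=0$, that is, if the degrees of its summands differ by at most one. For $\cE$ of rank $k$ and a smooth curve $C\in|H|$, the \emph{splitting locus} is
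\[
\Sigma_{\cE}(C):=\bigl\{L\in\Pic(C):\pi_*L\cong\cE\bigr\}.
\]
Sheaves on $C$ are regarded as sheaves on $X$, and all loci carry their reduced structure. Our argument determines the dimensions of all splitting loci.

\begin{Thm}\label{thm:split}
Let $C\in|H|$ be general and let $\cE$ be any vector bundle of rank $k$ on $\PP^1$. Then $\Sigma_\cE(C)$ is non-empty if and only if $u(\cE)\leq g$. In that case it is smooth of pure dimension $g-u(\cE)$.
\end{Thm}

For a general cover of $\PP^1$ this is \cite[Theorem 1.2]{Lar21}, which says nothing about whether curves on $X$ are sufficiently general.

Following \cite{FFR25}, let $V^r_{d,\ell}(C)\subseteq W^r_d(C)$ be the locus where $(\pi_*L)^{\geq0}$ is balanced of rank $r+1-\ell$ and degree $\ell$.

\begin{Thm}\label{thm:V}
Let $d\leq g-1$, $r\geq0$ and $\max\{0,r+2-k\}\leq\ell\leq r$, and let $C\in|H|$ be general. Then $V^r_{d,\ell}(C)$ is non-empty if and only if $\rho(g,r-\ell,d)-\ell k\geq0$. In that case it is smooth of pure dimension $\rho(g,r-\ell,d)-\ell k$.
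\end{Thm}

This is \cite[Theorem 1.5]{FFR25}, where $X$ is assumed to be general. We do not need that assumption, which answers the question at the end of \cite[Section 7]{FFR25}.

\subsection{The method and its sources}
The only previous proof of Theorem \ref{thm:main} known to us is the one in \cite{FFR25}. It classifies walls for Bridgeland stability conditions on $X$ and stratifies the moduli spaces of stable objects accordingly. Degree $g-1$ is treated separately, and existence is obtained by an induction on reducible curves. That paper also contains results on stability types and on Halphen surfaces, which we neither use nor reprove.

We work with the relative evaluation sequence
\[
0\longrightarrow K\longrightarrow\pi^*\pi_*L\longrightarrow L\longrightarrow0 .
\]
The new step is Proposition \ref{prop:key}, which says that $\dim\Ext^1_X(L,K)\leq 1$. Because every divisor on $X$ has degree divisible by $k$ on the fibres, every non-split extension of $L$ by $K$ is filtered by line bundles $\cO_X(jE)$. On the other hand, a determinant computed on a single fibre shows that this cannot hold for a whole pencil of extensions. It follows that every first order deformation of $\pi_*L$ comes from a deformation of the pair $(C,L)$ in $X$. Generic smoothness then gives the upper bounds on dimensions and the smoothness statements.

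The other steps adapt known arguments. Part (b) of Theorem \ref{thm:main} is proved by Lazarsfeld's simplicity argument, with $\pi^*(\pi_*L)^{\geq0}$ in place of $H^0(L)\otimes\cO_X$. The use of generic smoothness over $|H|$ also goes back to \cite{Laz86}, see also \cite{Par95}. For non-emptiness we use H.~Larson's idea \cite{Lar21} that the expected class of a splitting locus is a multiple of a power of the theta class, with a coefficient that can be tested in large genus. Here the test curves lie in $|H+jE|$, on the same surface. All these steps are proved below, and no result of Hurwitz-Brill-Noether theory is assumed.

\section{Brill-Noether loci and splitting types}

In this section we define the strata of $\Pic^d(C)$ that we use and compare their expected dimensions with $\rho_k(g,r,d)$.

\begin{Def}
For a smooth curve $C\in|H|$ and a globally generated vector bundle $V$ on $\PP^1$, of rank $n$ and degree $\ell$, we set
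\[
\Sigma_d(C,V):=\bigl\{L\in\Pic^d(C):(\pi_*L)^{\geq0}\cong V\bigr\},\qquad
\gamma_d(n,\ell):=n(n+g-1-d)+\ell k.
\]
\end{Def}

Fixing $V$ amounts to fixing the numbers $h^0(L(-jE))$ for $j\geq0$. Hence these loci are locally closed, also when $C$ varies, and for given $d$ only finitely many $V$ occur. On $\Sigma_d(C,V)$ we have $h^0(L)=n+\ell$. We record two identities:
\begin{align}
g-\gamma_d(r+1-\ell,\ell)&=\rho(g,r-\ell,d)-\ell k,\label{eq:rho}\\
\chi(V,\cE)&=n^2-\gamma_d(n,\ell)\quad\text{if $\rk\cE=k$ and $\chi(\cE)=d-g+1$.}\label{eq:chi}
\end{align}
The second is the Riemann-Roch formula $\chi(V,\cE)=n\chi(\cE)-\ell k$. The following computation is essentially \cite[Lemma 2.2]{Lar21}.

\begin{Lem}\label{lem:num}
Let $d\leq g-1$ and $r\geq0$.
\begin{enumerate}
\item If $n\geq1$, $\ell\geq0$ and $n+\ell\geq r+1$, then $g-\gamma_d(n,\ell)\leq\rho_k(g,r,d)$.
\item The maximum defining $\rho_k(g,r,d)$ is attained at some $\ell\geq r+2-k$.
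\item If $\max\{0,r+2-k\}\leq\ell\leq r$, there is a bundle $\cE$ of rank $k$ on $\PP^1$ with $g-u(\cE)=\rho(g,r-\ell,d)-\ell k$ and $\Sigma_\cE(C)\subseteq V^r_{d,\ell}(C)$ for all smooth $C\in|H|$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $d\leq g-1$, the function $\gamma_d$ is increasing in both variables. For (a), lower $n$ and $\ell$ until $n+\ell=r+1$, keeping $n\geq1$ and $\ell\geq 0$, and apply \eqref{eq:rho}. Part (b) follows from \eqref{eq:rho} and the inequality
\[
\gamma_d(n,\ell)-\gamma_d(n-1,\ell+1)=(2n-1-k)+(g-1-d)>0\qquad\text{for } n\geq k.
\]

For (c), let $V$ be balanced of rank $n=r+1-\ell<k$ and degree $\ell$. Let $Q$ be balanced of rank $k-n$ with $\chi(Q)=d-g-r<0$. All summands of $Q$ have negative degree, so $\cE:=V\oplus Q$ satisfies $\cE^{\geq0}=V$ and $\chi(\cE)=d-g+1$. Moreover $\Hom(V,Q)=\Ext^1(Q,V)=0$. Hence $u(\cE)=-\chi(V,Q)=n^2-\chi(V,\cE)=\gamma_d(n,\ell)$.
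\end{proof}

\section{Kernel bundles on elliptic $K3$ surfaces}

This section contains the main step of the proof. The \emph{fibre degree} of a coherent sheaf $G$ on $X$ is $\fd(G):=c_1(G)\cdot E$. It is additive in exact sequences. Our assumption on $\Pic(X)$ shows that it is \emph{always divisible by $k$}, and that the line bundles of fibre degree zero are the $\cO_X(jE)$ with $j\in\bZ$.

\subsection{The relative evaluation map}
Let $C\in|H|$ be integral and let $L$ be a torsion-free sheaf of rank one on $C$. The map $C\to\PP^1$ is finite of degree $k$. Thus $\pi_*L$ is a vector bundle of rank $k$, and we have an exact sequence
\begin{equation}\label{eq:K}
0\longrightarrow K\longrightarrow\pi^*\pi_*L\stackrel{\ev}\longrightarrow L\longrightarrow0.
\end{equation}
The sheaf $K$ is locally free, because $L$ is pure of dimension one on a smooth surface. Every nonzero subsheaf of $L$ has finite colength and fibre degree $k$.

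Let $F$ be a general fibre of $\pi$. It is smooth and meets $C$ transversally in points $p_1,\ldots,p_k$. The sequence \eqref{eq:K} stays exact on $F$, where $\ev$ becomes the direct sum of the maps $\cO_F\to\cO_{p_i}$. Therefore
\begin{equation}\label{eq:KF}
K|_F\cong\cO_F(-p_1)\oplus\cdots\oplus\cO_F(-p_k).
\end{equation}

\begin{Lem}\label{lem:sub}
Every nonzero subsheaf $K'\subseteq K$ satisfies $\fd(K')\leq-k$.
\end{Lem}

\begin{proof}
For a general fibre $F$, the restriction $K'|_F$ is a nonzero subsheaf of the bundle \eqref{eq:KF}, which is semistable of slope $-1$. So $\fd(K')$ is negative, and it is divisible by $k$.
\end{proof}

\subsection{Extensions by the kernel bundle}
We first describe a class of sheaves of fibre degree zero.

\begin{Lem}\label{lem:filt}
Let $G$ be a torsion-free sheaf on $X$ with $\fd(G)=0$ and $\ch_2(G)\geq0$. Assume that no subsheaf of $G$ has positive fibre degree. Then $G$ is an iterated extension of line bundles of the form $\cO_X(jE)$. In particular $\ch_2(G)=0$.
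\end{Lem}

\begin{proof}
We use induction on the rank, the case $G=0$ being trivial. If $G\neq0$, then $\chi(G)=2\rk(G)+\ch_2(G)>0$. By Serre duality there is a nonzero map $\cO_X\to G$ or a nonzero map $G\to\cO_X$.

In the first case, let $I$ be the saturation of the image and put $G':=G/I$. Then $\fd(I)\geq0$ because $I$ has a section, and $\fd(I)\leq0$ by hypothesis. In the second case, let $I$ be the image and $G'$ the kernel. Then $\fd(I)\leq0$ because $I\subseteq\cO_X$, and $\fd(I)=-\fd(G')\geq0$ by hypothesis.

In both cases $I$ is torsion-free of rank one and fibre degree zero, so $I\cong\cI_Z(jE)$ for a finite subscheme $Z\subset X$. The sheaf $G'$ is torsion-free of fibre degree zero, it has no subsheaf of positive fibre degree, and
\[
\ch_2(G')=\ch_2(G)+\operatorname{length}(Z)\geq0.
\]
By induction $G'$ has the required form and $\ch_2(G')=0$. Hence $Z=\emptyset$, and $G$ has the required form too.
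\end{proof}

\begin{Prop}\label{prop:key}
One has $\dim\Ext^1_X(L,K)\leq1$.
\end{Prop}

\begin{proof}
Let $\xi\in\Ext^1_X(L,K)$ be a nonzero class, represented by
\begin{equation}\label{eq:G}
0\longrightarrow K\longrightarrow G\longrightarrow L\longrightarrow0 .
\end{equation}
We check that Lemma \ref{lem:filt} applies to $G$. First, $\ch(G)=\ch(\pi^*\pi_*L)$, so $\fd(G)=0$ and $\ch_2(G)=0$.

Next, the torsion subsheaf $T\subseteq G$ embeds in $L$, and $\xi$ restricts to zero in $\Ext^1_X(T,K)$. So $\xi$ comes from $\Ext^1_X(L/T,K)\cong H^1(K^\vee\otimes L/T)^\vee$. If $T\neq0$, then $L/T$ has finite length and this group vanishes. Thus $G$ is torsion-free.

Finally, a nonzero subsheaf $G'\subseteq G$ has positive rank, so $G'\cap K\neq0$. Since $G'/(G'\cap K)\subseteq L$, Lemma \ref{lem:sub} gives $\fd(G')\leq-k+k=0$. We conclude that $G$ is an iterated extension of line bundles $\cO_X(jE)$.

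Now fix, independently of $\xi$, a general fibre $F$ and a non-trivial line bundle $P\in\Pic^0(F)$. Restricting \eqref{eq:G} to $F$ and twisting by $P$ gives a coboundary map
\[
\delta_\xi\colon H^0(L|_F\otimes P)\longrightarrow H^1(K|_F\otimes P),
\]
which depends linearly on $\xi$. Both spaces have dimension $k$, by \eqref{eq:KF}. Since $G|_F$ is an iterated extension of copies of $\cO_F$, we have $H^0(G|_F\otimes P)=0$, so $\delta_\xi$ is injective. Thus $\xi\mapsto\det\delta_\xi$ is a homogeneous polynomial of degree $k$ on $\Ext^1_X(L,K)$ that vanishes only at the origin. This is possible only in dimension at most one.
\end{proof}

\begin{Cor}\label{cor:surj}
Let $V\subseteq\pi_*L$ be a direct summand, and let $\iota\colon\pi^*V\to L$ be the restriction of $\ev$. Then the map
\[
\Ext^1_X(L,L)\longrightarrow\Ext^1_X(\pi^*V,L),\qquad\eta\longmapsto\eta\circ\iota,
\]
is surjective.
\end{Cor}

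\begin{proof}
It suffices to treat $V=\pi_*L$. From \eqref{eq:K} we get the exact sequence
\[
\Ext^1_X(L,L)\to\Ext^1_X(\pi^*V,L)\to\Ext^1_X(K,L)\stackrel{\partial}\to\Ext^2_X(L,L)\to H^2(\pi^*V^\vee\otimes L)=0.
\]
By Serre duality, $\Ext^2_X(L,L)\cong\Hom(L,L)^\vee$ is nonzero, while $\Ext^1_X(K,L)\cong\Ext^1_X(L,K)^\vee$ has dimension at most one. So the surjection $\partial$ is an isomorphism, and the first map is surjective.
\end{proof}

\begin{Rem}
Proposition \ref{prop:key} was suggested by the relative Fourier-Mukai transform \cite{Bri98,Cal00}, which turns $L$ into a twisted bundle on the Jacobian fibration of $X$. There one expects a form of Schur's lemma for endomorphisms with a pole along the zero section. Testing a bundle on a fibre against $P\in\Pic^0(F)$ is familiar from the construction of spectral covers \cite{FMW99}. Neither theory is used in the proof.
\end{Rem}

\section{Application to the dimension of Brill-Noether loci}

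We now prove the non-existence statement for all integral curves, and then the dimension and smoothness statements for a general curve.

\subsection{Integral curves}
Here only Lemma \ref{lem:sub} is needed from the previous section.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $C\in|H|$ be integral and let $L\in W^r_d(C)$. Let $V:=(\pi_*L)^{\geq0}$ have rank $n$ and degree $\ell$, so that $n\geq1$ and $n+\ell\geq r+1$. Denote by $L'\neq0$ the image of $\pi^*V\to L$ and by $K_V\subseteq K$ its kernel. Then $K_V$ is a vector bundle with $\fd(K_V)=-k$.

We claim that $K_V$ is simple. Given an endomorphism $\varphi$, let $\lambda$ be one of its eigenvalues at some point of $X$. The function $\det(\varphi-\lambda)$ is constant, hence zero, so $\varphi-\lambda$ has a nonzero kernel. If its image were also nonzero, then Lemma \ref{lem:sub}, applied to the kernel and the image, would give $\fd(K_V)\leq-2k$. Hence $\varphi=\lambda$.

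By Serre duality it follows that $\chi(K_V,K_V)\leq2$. Using Riemann-Roch and the inequality $\chi(L')\leq d-g+1$, we obtain
\begin{align*}
2\geq\chi(K_V,K_V)&=\chi(\pi^*V,\pi^*V)-2\chi(\pi^*V,L')+\chi(L',L')\\
&=2n^2-2\bigl(n\chi(L')-\ell k\bigr)+2-2g\ \geq\ 2\gamma_d(n,\ell)+2-2g.
\end{align*}
Thus $g-\gamma_d(n,\ell)\geq0$, and Lemma \ref{lem:num}(a) gives $\rho_k(g,r,d)\geq0$.
\end{proof}

\subsection{General curves}
Let $U\subseteq|H|\cong\PP^g$ be the open set of smooth curves, and let $\cJ\to U$ be the relative Picard variety of degree $d$. It is smooth of dimension $2g$. At a point $(C,L)$, the Kodaira-Spencer map identifies its tangent space with $\Ext^1_X(L,L)$, see \cite{Muk84}. Indeed, this map is injective because a deformation of the sheaf $L$ determines the deformation of its Fitting support, and $\dim\Ext^1_X(L,L)=2+C^2=2g$.

\begin{Prop}\label{prop:dim}
Let $C\in|H|$ be general.
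\begin{enumerate}
\item For every $d$ and every globally generated $V$ of rank $n$ and degree $\ell$, the locus $\Sigma_d(C,V)$ is empty or smooth of pure dimension $g-\gamma_d(n,\ell)-u(V)$.
\item For every $\cE$ of rank $k$, the locus $\Sigma_\cE(C)$ is empty or smooth of pure dimension $g-u(\cE)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\Sigma\subseteq\cJ$ be the union of the loci $\Sigma_d(C,V)$ over all $C\in U$. We first show that $\Sigma$ is empty or smooth of pure dimension $2g-\gamma_d(n,\ell)-u(V)$.

This can be checked \'etale locally on $\cJ$, so we may assume that there is a Poincar\'e bundle. We may also assume that the cohomology of the sheaves $\pi^*V^\vee\otimes L$ is computed, compatibly with base change, by a matrix $M\colon\cO_\cJ^{\,a}\to\cO_\cJ^{\,b}$. Thus
\[
\ker M(L)=\Hom(\pi^*V,L)=\Hom(V,\pi_*L),\qquad\operatorname{coker}M(L)=\Ext^1_X(\pi^*V,L),
\]
and $a-b=n^2-\gamma_d(n,\ell)$ by \eqref{eq:chi}. Consider the map
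\[
\Phi\colon\cJ\times\bC^a\longrightarrow\bC^b,\qquad(L,\iota)\longmapsto M(L)\iota .
\]
Let $S\subseteq\Phi^{-1}(0)$ consist of the pairs for which $\iota$ maps $V$ isomorphically onto $(\pi_*L)^{\geq0}$. Equivalently, $\iota$ makes $V$ a subbundle of $\pi_*L$ whose quotient has no sections. So $S$ is open in $\Phi^{-1}(0)$.

Let $(L,\iota)\in S$. The derivatives of $\Phi$ along $\bC^a$ span the image of $M(L)$. Modulo this image, the derivative along $\eta\in T_L\cJ=\Ext^1_X(L,L)$ is the coboundary of $\iota$ for the first order deformation $\eta$, as one sees by base change to the dual numbers. Up to sign, this is $\eta\circ\iota$. By Corollary \ref{cor:surj}, $\Phi$ is therefore a submersion along $S$. Hence $S$ is smooth of pure dimension $2g+n^2-\gamma_d(n,\ell)$.

For $L\in\Sigma$, the space $\ker M(L)\cong\End(V)$ has constant dimension $n^2+u(V)$. These kernels form a vector bundle on $\Sigma$, and $S$ is an open subset of its total space that meets every fibre. Thus $\Sigma$ is smooth of pure dimension $2g-\gamma_d(n,\ell)-u(V)$, as claimed.

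Part (a) now follows from generic smoothness for the map $\Sigma\to U$, since $\dim U=g$. Only finitely many such maps need to be considered. Indeed, for $d<0$ only $V=0$ occurs. For $d\geq2g-1+k$ all the bundles $\pi_*L$ are globally generated, so twisting by $\cO_X(E)$ identifies the strata in degree $d$ with those in degree $d+k$.

For (b), we may twist $\cE$ so that it is globally generated, of degree $\ell$ say. Then $\Sigma_\cE(C)=\Sigma_d(C,\cE)$ with $d=\ell+k+g-1$, and $\gamma_d(k,\ell)=0$.
\end{proof}

\begin{Rem}\label{rem:j}
For $j\geq0$, the class $H+jE$ satisfies the same assumptions as $H$, with $g+jk$ in place of $g$. So Proposition \ref{prop:dim} also applies to a general curve in $|H+jE|$.
\end{Rem}

\section{Non-emptiness of splitting loci}

It remains to prove that $\Sigma_\cE(C)\neq\emptyset$ when $u(\cE)\leq g$. Following the strategy of \cite{Lar21}, we compare $C$ with a curve of large genus, on which very unbalanced line bundles can be written down.

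\subsection{Splitting types as orbits}
Fix $N\geq1$. The group $\Gamma:=GL_N\times GL_{N+k}$ acts on the vector space
\[
R:=\Hom\bigl(\cO_{\PP^1}(-1)^{\oplus N},\cO_{\PP^1}^{\oplus (N+k)}\bigr).
\]
A globally generated bundle $\cE$ of rank $k$ and degree $N$ has the canonical resolution
\begin{equation}\label{eq:res}
0\longrightarrow H^0(\cE(-1))\otimes\cO_{\PP^1}(-1)\longrightarrow H^0(\cE)\otimes\cO_{\PP^1}\longrightarrow\cE\longrightarrow0 .
\end{equation}
It comes from the resolution of the diagonal of $\PP^1\times\PP^1$, and so it also exists in families, cf.\ \cite{Str87}. The elements of $R$ with cokernel isomorphic to $\cE$ form a single orbit $O_\cE$, with stabilizer $\Aut(\cE)$ of dimension $k^2+u(\cE)$. Hence
\begin{equation}\label{eq:codim}
\operatorname{codim}O_\cE=2N(N+k)-N^2-(N+k)^2+k^2+u(\cE)=u(\cE).
\end{equation}

Let $\cE$ and $\cE'$ be bundles of rank $k$ and of the same degree, with summands of degrees $e_1\geq\cdots\geq e_k$ and $e'_1\geq\cdots\geq e'_k$. We call $\cE'$ a \emph{specialization} of $\cE$ if $e'_1+\cdots+e'_i\geq e_1+\cdots+e_i$ for all $i$. This relation is invariant under twisting.

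\begin{Lem}\label{lem:spec}
Let $\cE$ be a bundle of rank $k$ on $\PP^1$.
\begin{enumerate}
\item For $m\gg0$, every bundle $\cE'$ with the same rank and degree as $\cE$ and with $H^0(\cE'(-m))\neq0$ is a specialization of $\cE$.
\item If $\cE'$ is a specialization of $\cE$ and both are globally generated, then $O_{\cE'}\subseteq\overline{O_\cE}$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a) we have $e'_1\geq m$. The partial sums are concave in $i$, so
\[
e'_1+\cdots+e'_i\geq\frac{(k-i)m+(i-1)\deg\cE}{k-1}.
\]
For $i<k$ the right-hand side tends to infinity with $m$.

For (b), recall that the dominance order on partitions is generated by the moves that replace two parts $p\geq q\geq1$ by $p+1$ and $q-1$. Such a move is realized by scaling to zero the class of the extension
\[
0\longrightarrow\cO_{\PP^1}(q-1)\longrightarrow\cO_{\PP^1}(p)\oplus\cO_{\PP^1}(q)\longrightarrow\cO_{\PP^1}(p+1)\longrightarrow0 .
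\]
Now apply \eqref{eq:res} to the resulting family over the affine line.
\end{proof}

\subsection{The class of a splitting locus}
We use three standard facts. Let $Y\subseteq R$ be a $\Gamma$-invariant closed subvariety of codimension $u$. Vector bundles $\cA$ and $\cB$ of ranks $N$ and $N+k$ on a smooth projective variety $B$ determine a vector bundle $\cR=\cA^\vee\otimes\cB\otimes H^0(\cO_{\PP^1}(1))$ with fibre $R$, and a subvariety $\cY\subseteq\cR$ with fibre $Y$. Let $s$ be a section of $\cR$.
\begin{itemize}
\item[(F1)] The class $s^*[\cY]\in H^{2u}(B,\bQ)$ is a weighted homogeneous polynomial of degree $u$ in the Chern classes of $\cA$ and $\cB$, and this polynomial depends only on $Y$. It is the equivariant class of $Y$ in $H^*_\Gamma(R)=H^*_\Gamma(\mathrm{pt})$, see \cite{EG98}.
\item[(F2)] Every component of $s^{-1}(\cY)$ has codimension at most $u$. If all have codimension $u$, then $s^*[\cY]$ is a combination of their classes with positive coefficients \cite[Section 7.1]{Ful98}. In that case, as $B$ is projective, $s^*[\cY]\neq0$ if and only if $s^{-1}(\cY)\neq\emptyset$.
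\item[(F3)] Let $D$ be a smooth curve of genus $h$, let $d\geq2h-1$, and let $\cL$ be a Poincar\'e bundle on $D\times\Pic^d(D)$ that is trivial along $\{x\}\times\Pic^d(D)$ for some $x\in D$. Then the direct image of $\cL$ on $\Pic^d(D)$ has total Chern class $e^{-\theta}$, where $\theta$ is the theta class \cite[Chapter VII, \S4]{ACGH85}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $C\in|H|$ satisfy the conclusion of Proposition \ref{prop:dim}. We only have to show that $\Sigma_\cE(C)\neq\emptyset$ when $u:=u(\cE)\leq g$.

\smallskip
\textbf{Step 1: a test curve.} Choose $m$ as in Lemma \ref{lem:spec}(a). Choose $j\geq0$ such that $g':=g+jk$ satisfies $\chi(\cE)+g'-1\geq mk$. Let $C'\in|H+jE|$ be general, and let $\Delta$ be an effective divisor on $C'$ of degree $\chi(\cE)+g'-1-mk$. The line bundle $L':=\cO_{C'}(mE+\Delta)$ satisfies $\chi(L')=\chi(\cE)$ and $H^0(L'(-mE))\neq0$. So $\pi_*L'$ is a specialization of $\cE$.

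We may twist $\cE$ by $\cO_{\PP^1}(t)$ and all line bundles by $\cO_X(tE)$. Taking $t\gg0$, we assume from now on that $\cE$ is globally generated of degree $N\geq g'$. We set $Y:=\overline{O_\cE}\subseteq R$, which has codimension $u$ by \eqref{eq:codim}.

\smallskip
\textbf{Step 2: the expected class.} Let $D$ be either $C$ or $C'$, and let $h\leq N$ be its genus. Put $B:=\Pic^{N+k+h-1}(D)$. Every $L\in B$ has $\deg L(-E)\geq2h-1$, so $\pi_*L$ is globally generated of degree $N$. A Poincar\'e bundle as in (F3) gives vector bundles $\cA$ and $\cB$ on $B$ with fibres $H^0(L(-E))$ and $H^0(L)$. The resolution \eqref{eq:res} gives a section $s_D$ of $\cR$, whose value at $L$ lies in the orbit $O_{\pi_*L}$.

By (F3) we have $c(\cA)=c(\cB)=e^{-\theta}$. By (F1), it follows that
\[
s_D^*[\cY]=\alpha\cdot\theta^u,
\]
where the rational number $\alpha$ is \emph{the same for $C$ and $C'$}.

The set $s_D^{-1}(\cY)$ is the union of $\Sigma_\cE(D)$ and of the finitely many loci $\Sigma_{\cE'}(D)$ with $O_{\cE'}\subseteq Y\setminus O_\cE$. For these $\cE'$ we have $u(\cE')>u$, by \eqref{eq:codim}. By Proposition \ref{prop:dim}(b) and Remark \ref{rem:j}, the locus $\Sigma_\cE(D)$ is empty or of pure codimension $u$, and the other loci have larger codimension. In view of (F2), $\Sigma_\cE(D)$ is dense in $s_D^{-1}(\cY)$, and
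\begin{equation}\label{eq:iff}
\Sigma_\cE(D)\neq\emptyset\iff s_D^{-1}(\cY)\neq\emptyset\iff\alpha\cdot\theta^u\neq0\ \text{ in }H^{2u}(B,\bQ).
\end{equation}

\smallskip
\textbf{Step 3: comparison.} By Lemma \ref{lem:spec}(b), $L'$ lies in $s_{C'}^{-1}(\cY)$. So \eqref{eq:iff} for $C'$ gives $\alpha\neq0$. On the Picard variety of $C$ we have $\theta^u\neq0$, because $\theta$ is ample and $u\leq g$. So \eqref{eq:iff} for $C$ gives $\Sigma_\cE(C)\neq\emptyset$.
\end{proof}

\subsection{Conclusion}
We now deduce the two remaining statements.

\begin{proof}[Proof of Theorem \ref{thm:V}]
We have $V^r_{d,\ell}(C)=\Sigma_d(C,V)$, where $V$ is balanced of rank $r+1-\ell$ and degree $\ell$. By Proposition \ref{prop:dim}(a) and \eqref{eq:rho}, this locus is empty or smooth of pure dimension $\rho(g,r-\ell,d)-\ell k$. If that number is non-negative, then the bundle $\cE$ of Lemma \ref{lem:num}(c) has $u(\cE)\leq g$. So $V^r_{d,\ell}(C)\supseteq\Sigma_\cE(C)\neq\emptyset$ by Theorem \ref{thm:split}.
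\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The variety $W^r_d(C)$ is a finite union of loci $\Sigma_d(C,V)$ with $\rk V+\deg V\geq r+1$. By Proposition \ref{prop:dim}(a) and Lemma \ref{lem:num}(a), each of them has dimension at most $\rho_k(g,r,d)$. If $\rho_k(g,r,d)\geq0$, choose $\ell$ as in Lemma \ref{lem:num}(b). By Theorem \ref{thm:V}, the locus $V^r_{d,\ell}(C)\subseteq W^r_d(C)$ is then non-empty of dimension $\rho_k(g,r,d)$.
\end{proof}

\end{document}
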